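\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfA}{\mathbf{A}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title[Infinitesimal moduli of the $G_2$-Strominger system]{A short proof that the infinitesimal moduli of the $G_2$-Strominger system are finite dimensional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clarke, Garcia-Fernandez and Tipler proved that the infinitesimal deformations of a solution of the $G_2$-Strominger system on a compact $7$-manifold, modulo automorphisms, form a finite-dimensional space. We give a short proof of their theorem, for any solution and any structure group. With a suitable gauge condition, the $3$-form in the symbol equations is forced to lie in $\Lambda^3_{27}$, where the linearized duality map is minus the Hodge star, and the equations can be solved at sight. No second-order identities of $G_2$-geometry and no theory of mixed-order systems are needed.
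\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Gauge theory in dimensions greater than four, as proposed by Donaldson and Thomas \cite{DT}, requires a special geometric structure on the underlying manifold. In dimension seven this is a $G_2$-structure. Heterotic string theory suggests allowing the structure to have torsion, with the gauge field acting as its source. The resulting equations go back to Friedrich and Ivanov \cite{FrIv}. They are the seven-dimensional counterpart of the Hull-Strominger system, and are known as the \emph{$G_2$-Strominger system} or the \emph{heterotic $G_2$ system}.

Let $M$ be a compact spin $7$-manifold without boundary, $P_M$ its bundle of oriented frames, and $P_K$ a principal $K$-bundle over $M$. The unknowns are a positive $3$-form $\phi$, a function $f$, a linear connection $\nabla$ on $TM$ and a connection $A$ on $P_K$. For a fixed constant $\alpha$, the system reads
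\begin{equation}\label{eq:intro}
\begin{gathered}
d\phi\wedge\phi=0,\qquad d{*\phi}=-4\,df\wedge *\phi,\\
F_A\wedge *\phi=0,\qquad R_\nabla\wedge *\phi=0,\\
dH=\frac{\alpha}{4}\bigl(\tr(F_A\wedge F_A)-\tr(R_\nabla\wedge R_\nabla)\bigr),
\end{gathered}
\end{equation}
where $H=-*(d\phi+4\,df\wedge\phi)$ is the torsion. Solutions are permuted by the group $\cG$ of automorphisms of $P_M\times_M P_K$ that cover a diffeomorphism isotopic to the identity. Our subject is the main theorem of Clarke, Garcia-Fernandez and Tipler on the corresponding moduli problem.

\begin{theorem}[{\cite[Theorem 1]{CGT}}]\label{theo:intro}
At every solution of \eqref{eq:intro}, the kernel of the linearized equations, modulo the image of the infinitesimal action of $\cG$, has finite dimension.
\end{theorem}

As in \cite{CGT}, this is a special case of a statement for an arbitrary structure group, Theorem \ref{theo:main} below. The existence and $T$-duality results of \cite{CGT} are independent of it and are not discussed here.

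The proof in \cite{CGT}, which first appeared in \cite{CGT16}, determines the kernel of the symbol of the linearized system. It derives three identities for the second-order operator $d*Jd$ on $2$-forms from the calculus of Bryant and Harvey \cite[\S5.2]{Bryant}, where $*J$ is the derivative of $\phi\mapsto*\phi$. It then compares this operator with the Hodge Laplacian in the torsion-free case, and transfers the comparison to symbols. The instanton equation is treated by a separate elliptic complex, and the conclusion is drawn from Douglis-Nirenberg theory \cite{DN}.

Other approaches describe the deformations by the cohomology of an auxiliary complex. This is done by de la Ossa, Larfors and Svanes \cite{DLS} using an operator that couples the tangent and gauge bundles, and by Kupka et al.\ \cite{KSSTV} using generalized geometry. More recently, Brongers \cite{Brongers} proved mixed-order ellipticity of a variational complex at the standard embedding, and Clarke, Garcia-Fernandez, Moreno and Tipler \cite{CGMT} extended the deformation complex at large volume solutions. In these last two settings the background $G_2$-structure is torsion-free.

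Our proof rests on two observations. The first is that one should fix the gauge \emph{before} solving the symbol equations, and do so in the variable $\gamma=\dot\phi+4\dot f\phi$. At a unit covector $v$ one then finds $\gamma=v\wedge\beta$, with $\beta\in\Lambda^2_{14}$ and $\iota_v\beta=0$. Such a form lies in $\Lambda^3_{27}$, so $J\gamma=-\gamma$, and the remaining equation says that $\beta$ is also in $\Lambda^2_7$. This is Lemma \ref{lem:key}, and it replaces all the calculations with $d*Jd$. The second is that differentiating the first-order equations once gives an ordinary second-order operator with injective symbol. Beyond the linear algebra of $G_2$, we therefore use only the Fredholm alternative for a self-adjoint elliptic operator.

Several ingredients come from earlier work. The combination $\gamma$, and the deduction of $v\wedge\gamma=0$ from the Bianchi identity, are in \cite{CGT}. To leading order, our gauge condition is Joyce's slice condition $\pi_7d^*\gamma=0$ \cite[\S10.4]{Joyce}. The fact that $\gamma$ has type $27$ is the pointwise form of a property of torsion-free $G_2$-structures: a coclosed $\beta\in\Omega^2_{14}$ has $d\beta\in\Omega^3_{27}$ (see \cite[\S5.2]{Bryant}, and compare Hitchin's treatment of the moduli space \cite[\S7]{Hitchin}). The ellipticity of the instanton part is due to Reyes Carri\'on \cite{RC}, and we reprove what we need of it. Differentiating equations to equalize their orders is a standard device.

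\section{Background on $G_2$-structures and elliptic operators}
\label{sec:background}

All sections are smooth. We write $\Lambda^k=\Lambda^kT^*M$ and $\Omega^k=\Gamma(\Lambda^k)$.

\subsection{$G_2$-structures}
A $3$-form $\phi$ is \emph{positive} if at each point it equals
\[
e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356}
\]
in some coframe. Declaring this coframe oriented and orthonormal defines a metric and a Hodge star. We set $\psi=*\phi$ and identify vectors with covectors. On $k$-forms, for a unit covector $v$,
\begin{equation}\label{eq:ext}
\xi=v\wedge\iota_v\xi+\iota_v(v\wedge\xi),\qquad v\wedge*\xi=(-1)^{k-1}*\iota_v\xi .
\end{equation}

We use the following standard linear algebra \cite[\S\S2.6, 3.2]{Bryant}. The map $V\mapsto\iota_V\phi$ is injective, and there are orthogonal splittings $\Lambda^2=\Lambda^2_7\oplus\Lambda^2_{14}$ and $\Lambda^3=\R\phi\oplus\Lambda^3_7\oplus\Lambda^3_{27}$, in which
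\begin{align}
\Lambda^2_7&=\{\iota_V\phi : V\in TM\}=\{\beta:\beta\wedge\phi=2*\beta\},\label{eq:7}\\
\Lambda^2_{14}&=\{\beta:\beta\wedge\psi=0\}=\{\beta:\beta\wedge\phi=-*\beta\},\label{eq:14}\\
\Lambda^3_{27}&=\{\gamma:\gamma\wedge\phi=0,\ \gamma\wedge\psi=0\}.\label{eq:27}
\end{align}
The derivative of the pointwise map $\phi\mapsto\psi$ is $\dot\psi=*J\dot\phi$, where $J=\frac43\pi_1+\pi_7-\pi_{27}$ and the $\pi_k$ are the projections onto the three summands of $\Lambda^3$ \cite[Lemma 20]{Hitchin}. All we need of this formula is
\begin{equation}\label{eq:J}
J\phi=\tfrac43\phi,\qquad J\gamma=-\gamma\quad\text{for }\gamma\in\Lambda^3_{27}.
\end{equation}

\subsection{The $G_2$-Strominger system}
Let $G$ be any Lie group, with an invariant symmetric bilinear form $\langle\,,\rangle$ on its Lie algebra, and let $P\to M$ be a principal $G$-bundle. For a triple $x=(\phi,f,\theta)$, with $\theta$ a connection on $P$, the system is $\cE(x)=0$, where $\cE$ has the components
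\begin{equation}\label{eq:system}
\begin{aligned}
\cE_1&=d\phi\wedge\phi,\\
\cE_2&=d\psi+4\,df\wedge\psi,\\
\cE_3&=-d*(d\phi+4\,df\wedge\phi)-\langle F_\theta\wedge F_\theta\rangle,\\
\cE_4&=F_\theta\wedge\psi .
\end{aligned}
\end{equation}
The map $\cE$ is equivariant under the group $\cG$ of automorphisms of $P$ covering a diffeomorphism isotopic to the identity. We recover \eqref{eq:intro} by taking $P=P_M\times_MP_K$, $\theta=\nabla\times A$, and for $\langle\,,\rangle$ the difference of the two trace forms, multiplied by $\alpha/4$.

\subsection{Operators with injective symbol}
For a linear differential operator $\bfA$ of order $k$, we denote by $\sigma_v(\bfA)$ the symbol obtained by replacing $\partial_j$ with $v_j$ in the terms of order $k$. We say that $\bfA$ has \emph{injective symbol} if $\sigma_v(\bfA)$ is injective for every unit covector $v$. The next lemma is classical \cite{BE}.

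\begin{lemma}\label{lem:BE}
Let $\bfA\colon\Gamma(E)\to\Gamma(F)$ be an operator with injective symbol between Euclidean vector bundles on a compact Riemannian manifold, and let $\bfA^*$ be its formal adjoint. Then $\ker\bfA$ is finite dimensional and $\Gamma(F)=\im\bfA\oplus\ker\bfA^*$.
\end{lemma}

\begin{proof}
The operator $\bfA^*\bfA$ is self-adjoint and elliptic. By the Fredholm alternative \cite[Ch.~III, \S5]{LM}, its kernel, which equals $\ker\bfA$, is finite dimensional, and its image is the $L^2$-orthogonal complement of that kernel in $\Gamma(E)$. For $u\in\Gamma(F)$, the section $\bfA^*u$ is orthogonal to $\ker\bfA$. Hence $\bfA^*u=\bfA^*\bfA w$ for some $w$, that is, $u-\bfA w\in\ker\bfA^*$. The sum is direct because the summands are orthogonal.
\end{proof}

\section{Infinitesimal moduli of the $G_2$-Strominger system}
\label{sec:moduli}

We first solve two problems in linear algebra, and then recognize them as the symbol equations of the deformation problem.

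\subsection{Two pointwise lemmas}
Fix a point of $M$ and a unit covector $v$ at that point.

\begin{lemma}\label{lem:simple}
Let $\beta$ belong to $\Lambda^2_7$ or to $\Lambda^2_{14}$. If $v\wedge\beta=0$, then $\beta=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:ext} we have $\beta=v\wedge\iota_v\beta$, so $\beta\wedge\beta=0$. By \eqref{eq:7} and \eqref{eq:14}, the form $\beta\wedge\beta\wedge\phi$ equals $2|\beta|^2\vol$ or $-|\beta|^2\vol$.
\end{proof}

\begin{lemma}\label{lem:key}
Suppose that $\gamma\in\Lambda^3$ and $h\in\R$ satisfy
\[
\mathrm{(i)}\ \ v\wedge*(v\wedge\gamma)=0,\qquad
\mathrm{(ii)}\ \ \iota_v\gamma\in\Lambda^2_{14},\qquad
\mathrm{(iii)}\ \ v\wedge*\bigl(J\gamma-\tfrac43h\phi\bigr)=0 .
\]
Then $\gamma=0$ and $h=0$.
\end{lemma}

\begin{proof}
Wedging (i) with $\gamma$ gives $|v\wedge\gamma|^2=0$. Thus $\gamma=v\wedge\beta$, where $\beta=\iota_v\gamma$ satisfies $\iota_v\beta=0$. By (ii), \eqref{eq:14} and \eqref{eq:ext},
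\[
\gamma\wedge\psi=v\wedge\beta\wedge\psi=0,\qquad
\gamma\wedge\phi=-v\wedge*\beta=*\iota_v\beta=0 .
\]
Hence $\gamma\in\Lambda^3_{27}$ and $J\gamma=-\gamma$. By \eqref{eq:ext}, condition (iii) now reads
\[
\beta=-\tfrac43h\,\iota_v\phi .
\]
The left side is in $\Lambda^2_{14}$ and the right side is in $\Lambda^2_7$, so both vanish.
\end{proof}

\subsection{Finite dimensionality of the space of deformations}
Let $x=(\phi,f,\theta)$ be a solution of $\cE(x)=0$. Variations $(\dot\phi,\dot f,\dot\theta)$ are sections of
\[
W=\Lambda^3\oplus\Lambda^0\oplus(\Lambda^1\otimes\ad P).
\]
Let $\bfL=(\bfL_1,\dots,\bfL_4)$ be the linearization of $\cE$ at $x$. The connection $\theta$ identifies the Lie algebra of $\cG$ with $\Gamma(TM\oplus\ad P)$, and the infinitesimal action is
\[
\bfP(V,r)=(\mathcal L_V\phi,\ \mathcal L_Vf,\ d^\theta r+\iota_VF_\theta).
\]
Since $\cE$ is equivariant and $\cE(x)=0$, we have $\bfL\bfP=0$. The following statement is \cite[Theorem 4]{CGT}, and it contains Theorem \ref{theo:intro}.

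\begin{theorem}\label{theo:main}
For every solution $x$, the vector space $\ker\bfL/\im\bfP$ has finite dimension.
\end{theorem}

To prove it, we describe a section $u$ of $W$ by the components
\[
\gamma=\dot\phi+4\dot f\phi,\qquad h=\dot f,\qquad a=\dot\theta .
\]
This is an invertible pointwise change of variables. By \eqref{eq:J},
\[
\dot\psi+4h\psi=*\bigl(J\gamma-\tfrac{16}3h\phi+4h\phi\bigr)=*\bigl(J\gamma-\tfrac43h\phi\bigr).
\]
Now differentiate \eqref{eq:system}, recalling that the variation of $*$ depends algebraically on $\dot\phi$ and that the variation of $F_\theta$ is $d^\theta a$. We obtain
\begin{equation}\label{eq:L}
\begin{aligned}
\bfL_2u&=d*\bigl(J\gamma-\tfrac43h\phi\bigr)&&+\ \text{terms of order }0,\\
\bfL_3u&=-d*d\gamma&&+\ \text{terms of order at most }1,\\
\bfL_4u&=d^\theta a\wedge\psi&&+\ \text{terms of order }0.
\end{aligned}
\end{equation}
By Cartan's formula, the first-order operator $\bfP$ has, in the components $(\gamma,h,a)$, the symbol
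\begin{equation}\label{eq:P}
\sigma_v(\bfP)(V,r)=(v\wedge\iota_V\phi,\ 0,\ v\otimes r).
\end{equation}

Choose any positive definite fibre metric on $\ad P$, unrelated to $\langle\,,\rangle$. Give $W$ the metric $|u|^2=|\gamma|^2+h^2+|a|^2$, and let $\bfP^*$ be the formal adjoint of $\bfP$. Choose also arbitrary connections, all denoted by $D$, on the target bundles of $\bfL_2$, $\bfL_4$ and $\bfP^*$. Define the second-order operator
\[
\bfQ u=(D\bfL_2u,\ \bfL_3u,\ D\bfL_4u,\ D\bfP^*u).
\]

\begin{prop}\label{prop:symbols}
The operators $\bfP$ and $\bfQ$ have injective symbol.
\end{prop}

\begin{proof}
Let $v$ be a unit covector. If \eqref{eq:P} vanishes, then $r=0$, and $\iota_V\phi=0$ by Lemma \ref{lem:simple}. So $V=0$, which proves the claim for $\bfP$.

Suppose that $\sigma_v(\bfQ)u=0$. Since $\sigma_v(D)$ is the injective map $v\otimes\cdot$, the symbols of $\bfL_2$, $\bfL_3$, $\bfL_4$ and $\bfP^*$ all annihilate $u$. For $\bfP^*$, this means that $u$ is orthogonal to the image of \eqref{eq:P}. As $\iota_v$ is adjoint to $v\wedge\cdot$, we get
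\[
\iota_v\gamma\in(\Lambda^2_7)^\perp=\Lambda^2_{14},\qquad \iota_va=0 .
\]
The first of these is condition (ii) of Lemma \ref{lem:key}. By \eqref{eq:L}, the symbols of $\bfL_3$ and $\bfL_2$ give conditions (i) and (iii). Therefore $\gamma=0$ and $h=0$.

Finally, the symbol of $\bfL_4$ gives $v\wedge a\wedge\psi=0$. In a basis of the fibre of $\ad P$, each component of $v\wedge a$ is thus an element of $\Lambda^2_{14}$ whose product with $v$ is zero. Lemma \ref{lem:simple} gives $v\wedge a=0$. Together with $\iota_va=0$, this yields $a=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Lemma \ref{lem:BE} applied to $\bfP$ gives $\Gamma(W)=\im\bfP\oplus\ker\bfP^*$. Since $\im\bfP\subseteq\ker\bfL$, it follows that
\[
\ker\bfL/\im\bfP\;\cong\;\ker\bfL\cap\ker\bfP^*\;\subseteq\;\ker\bfQ .
\]
Lemma \ref{lem:BE} applied to $\bfQ$ shows that $\ker\bfQ$ is finite dimensional.
\end{proof}

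\begin{remark}
The argument also recovers the ellipticity of the deformation complex at its middle term, as proved in \cite{CGT}. Let $N_v$ be the common kernel of the symbols $\sigma_v(\bfL_i)$, each taken at the order of $\bfL_i$. The identity $\bfL\bfP=0$ gives $\im\sigma_v(\bfP)\subseteq N_v$. By Proposition \ref{prop:symbols}, no non-zero element of $N_v$ is orthogonal to $\im\sigma_v(\bfP)$. The two spaces therefore coincide.
\end{remark}

\begin{remark}
We did not use the equation $d\phi\wedge\phi=0$, nor the form of the lower-order terms in \eqref{eq:L}. The same proof thus applies to the anti-de Sitter version of the system with a fixed constant $\lambda$. There the first equation becomes $d\phi\wedge\phi=\lambda\,\phi\wedge\psi$ and $H$ acquires the extra term $\frac76\lambda\phi$, which changes $\bfL_3$ only by a term of order one.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BE}
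M.~Berger and D.~Ebin.
\newblock Some decompositions of the space of symmetric tensors on a Riemannian manifold.
\newblock {\em J. Differential Geom.}, 3:379--392, 1969.

\bibitem{Brongers}
B.~Brongers.
\newblock Derived deformation theory of heterotic $G_2$ systems near the standard embedding.
\newblock arXiv:2609.35071, 2026.

\bibitem{Bryant}
R.~L. Bryant.
\newblock Some remarks on $G_2$-structures.
\newblock In {\em Proceedings of G\"okova Geometry-Topology Conference 2005}, pages 75--109, 2006. arXiv:math/0305124.

\bibitem{CGMT}
A.~Clarke, M.~Garcia-Fernandez, A.~J. Moreno, and C.~Tipler.
\newblock Large volume solutions of the heterotic system in dimension seven.
\newblock arXiv:2612.12204, 2026.

\bibitem{CGT16}
A.~Clarke, M.~Garcia-Fernandez, and C.~Tipler.
\newblock Moduli of $G_2$ structures and the Strominger system in dimension $7$.
\newblock arXiv:1607.01219, 2016.

\bibitem{CGT}
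A.~Clarke, M.~Garcia-Fernandez, and C.~Tipler.
\newblock $T$-dual solutions and infinitesimal moduli of the $G_2$-Strominger system.
\newblock arXiv:2005.09977, 2020.

\bibitem{DLS}
X.~de~la Ossa, M.~Larfors, and E.~E. Svanes.
\newblock The infinitesimal moduli space of heterotic $G_2$ systems.
\newblock {\em Comm. Math. Phys.}, 360(2):727--775, 2018.

\bibitem{DT}
S.~K. Donaldson and R.~P. Thomas.
\newblock Gauge theory in higher dimensions.
\newblock In {\em The geometric universe (Oxford, 1996)}, pages 31--47. Oxford Univ. Press, 1998.

\bibitem{DN}
A.~Douglis and L.~Nirenberg.
\newblock Interior estimates for elliptic systems of partial differential equations.
\newblock {\em Comm. Pure Appl. Math.}, 8:503--538, 1955.

\bibitem{FrIv}
T.~Friedrich and S.~Ivanov.
\newblock Killing spinor equations in dimension 7 and geometry of integrable $G_2$-manifolds.
\newblock {\em J. Geom. Phys.}, 48(1):1--11, 2003.

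\bibitem{Hitchin}
N.~Hitchin.
\newblock The geometry of three-forms in six and seven dimensions.
\newblock arXiv:math/0010054, 2000.

\bibitem{Joyce}
D.~D. Joyce.
\newblock {\em Compact manifolds with special holonomy}.
\newblock Oxford Univ. Press, 2000.

\bibitem{KSSTV}
J.~Kupka, C.~Strickland-Constable, E.~E. Svanes, D.~Tennyson, and F.~Valach.
\newblock BPS complexes and Chern-Simons theories from $G$-structures in gauge theory and gravity.
\newblock arXiv:2406.03550, 2024.

\bibitem{LM}
H.~B. Lawson and M.-L. Michelsohn.
\newblock {\em Spin geometry}.
\newblock Princeton Univ. Press, 1989.

\bibitem{RC}
R.~Reyes Carri\'on.
\newblock A generalization of the notion of instanton.
\newblock {\em Differential Geom. Appl.}, 8(1):1--20, 1998.

\end{thebibliography}

\end{document}
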